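\documentclass[12pt]{iopart}
\begin{document}
\newcommand{\beq}{\begin{equation}}
\newcommand{\eeq}{\end{equation}}
\newcommand{\beqa}{\begin{eqnarray}}
\newcommand{\eeqa}{\end{eqnarray}}
\newcommand{\avS}{\langle S\rangle}

\title{Maximal Sommerfeld Enhancement for Dark Matter Candidates}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
An upper limit is derived on the $s$-wave Sommerfeld enhancement of dark matter annihilation. It holds for any number of nearly degenerate states, any mass splittings and any set of Yukawa or Coulomb mediators. If the attractive force never exceeds $\alpha/r^2$, the enhancement in a Maxwellian halo with most probable speed $v_0$ is at most $\sqrt{8\pi}\,(\alpha/v_0+3/2)^3$. Both the third power and the coefficient $\sqrt{8\pi}$ are optimal. A sum rule is also proved, showing that at low velocity no model exceeds the Coulomb enhancement by more than a factor 1.061 in a weighted average over the coupling. A related bound gives a model-independent measure of the fine-tuning needed for a resonant boost factor.
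\end{abstract}

\maketitle

\section{Introduction: The Boost Factor Problem}

That an attractive force increases the reaction rate of slow particles has been known since Sommerfeld's work of 1931 \cite{sommerfeld}. Its importance for dark matter was recognized by Hisano, Matsumoto and Nojiri \cite{hisano}, and it became a central topic with the cosmic ray results of PAMELA and ATIC \cite{pamela,arkani}. In his review of 2009, Bergstr\"om \cite{bergstrom} found that a 600 GeV particle would need a boost factor of about 200 to explain these data. He divided the boost into a density factor and a cross section factor $B_{\sigma v}$. He judged a large density factor unlikely, and argued that a large $B_{\sigma v}$ calls for a tuned spectrum of nearly degenerate states. The simplest such models are now strongly constrained \cite{csz}, but two questions remain for all indirect searches. How large can $B_{\sigma v}$ be, and how much tuning does a large value require?

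The answers are known for particular potentials (see Table~\ref{tab}). A Coulomb force gives an enhancement proportional to $1/v$, and a Yukawa force with a zero-energy resonance gives $1/v^2$. Closed formulas exist for the Hulth\'en potential \cite{cassel}, and approximate ones for a two-state model \cite{slatyer}. The largest boost of a thermal relic with one mediator was found numerically in \cite{fky}. Pospelov and Ritz \cite{pr} noticed that a Coulomb bound state of heavier charged partners may lie just above threshold and act as a narrow resonance, an idea developed further in \cite{ap,mm}. Quasi-bound states play a similar role in higher partial waves \cite{beneke}.

The standard model-independent limit is that of partial-wave unitarity, whose implementation is now well understood also for coupled channels \cite{bss,pss,cs}. It takes no account of the strength of the force. Backovi\'c and Ralston \cite{br} bounded the halo average of a Breit--Wigner resonance in terms of its width. They estimated bound state widths by dimensional analysis, and left aside the possibility of very many resonances.

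In this paper I will maximize the velocity-averaged enhancement $\avS$ over all coupled-channel models whose attractive force is at most $\alpha/r^2$. The result, valid for all $\alpha/v_0$, is
\beq
\sqrt{8\pi}\left({\alpha\over v_0}\right)^3\;\le\;\sup\avS\;\le\;\sqrt{8\pi}\left({\alpha\over v_0}+{3\over2}\right)^3. \label{main}
\eeq
The lower limit comes from the mechanism of \cite{pr}. The upper limit is, to my knowledge, new. It shows that at low velocity no number of states, mediators or overlapping resonances can improve on one hydrogen-like level. I will then derive a sum rule which limits the fraction of parameter space where a large enhancement can occur.

\begin{table}
\caption{\label{tab}Averaged $s$-wave enhancement, with $x=\alpha/v_0$. The first three entries are the leading terms for $x\gg1$.}
\begin{center}
\begin{tabular}{ll}
\br
Type&$\avS$\\
\mr
Coulomb potential \cite{sommerfeld}&$\sqrt{8\pi}\,x$\\
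First Hulth\'en resonance \cite{cassel}&$4x^2$\\
Closed-channel $1S$ level at threshold \cite{pr}&$\sqrt{8\pi}\,x^3$\\
Any model (this work)&$\le\sqrt{8\pi}\,(x+3/2)^3$\\
\br
\end{tabular}
\end{center}
\end{table}

\subsection{Models with Long-Range Forces}

We use the usual non-relativistic description \cite{hisano,slatyer}. There are $g$ one-particle states of mass close to $M$, of which the $g_0$ lightest are degenerate and populate the halo equally. The wave function of a pair has $g^2$ components, and the Hamiltonian is
\beq
H={p^2\over M}+\Delta+U(r),\qquad U(r)=-\sum_\phi C_\phi{e^{-m_\phi r}\over r}. \label{H}
\eeq
The diagonal matrix $\Delta\ge0$ contains the mass splittings. The sum is finite, $m_\phi\ge0$, and the $C_\phi$ are arbitrary Hermitian matrices. They need not commute with each other or with $\Delta$.

Let $\alpha>0$ be any number for which the matrix inequality
\beq
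r^2U'(r)=\sum_\phi C_\phi(1+m_\phi r)e^{-m_\phi r}\le\alpha \label{force}
\eeq
holds for all $r$. One may always take the largest eigenvalue of the sum of the positive parts of the $C_\phi$. For one attractive mediator, $\alpha$ is the ordinary fine structure constant. Repulsive forces are not restricted.

Annihilation in the $s$-wave is described by a matrix $\Gamma\ge0$, which includes any projector needed for identical particles. Let $\psi_i$ be the scattering solution with unit incoming wave of relative velocity $v$ in channel $i$. Then $(\sigma v)_i=\psi_i(0)^\dagger\Gamma\psi_i(0)$, and we define
\beq
S(v)={1\over{\rm tr}\,\Gamma}\sum_{i=1}^{g_0^2}\psi_i(0)^\dagger\,\Gamma\,\psi_i(0).
\eeq
For a single channel this is $|\psi(0)|^2$. A halo with velocity distribution proportional to $\exp(-v^2/v_0^2)$ gives the average
\beq
\avS=\sqrt{2\over\pi}\,{1\over v_0^3}\int_0^\infty S(v)\,e^{-v^2/2v_0^2}\,v^2dv. \label{maxwell}
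\eeq

The halo rate is $\avS\,{\rm tr}\,\Gamma/g_0^2$. The Born rate averaged over all states is ${\rm tr}\,\Gamma/g^2$. This is the effective rate at freeze-out, including co-annihilations, when the splittings are small compared to the temperature and the couplings are small compared to the velocity. Relative to this rate, the boost factor is
\beq
B_{\sigma v}=(g/g_0)^2\avS. \label{boost}
\eeq

\subsection{Spectral Weight at the Origin}

A narrow resonance can make $S(v)$ arbitrarily large at one velocity. We therefore bound its integral, which is governed by the spectral function at zero separation (see, e.g., \cite{kl}).

Measure lengths in units of $2/(M\alpha)$ and energies in units of $M\alpha^2/4$. The momentum is then $k=v/\alpha$, and the radial operator is
\beq
h=-{d^2\over dr^2}+V(r),\qquad V'\le{2\over r^2},\qquad V\ge-{2\over r}, \label{h}
\eeq
with $V=\Delta+U$. The last inequality follows by integrating (\ref{force}) from infinity. By Hardy's inequality $\|u/r\|\le2\|u'\|$, the operator $h$ is self-adjoint on the vector functions with $u,u',u''\in L^2(0,\infty)$ and $u(0)=0$. On this domain $u'(0)$ is a continuous function of $u$.

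Let $P_I$ be the spectral projector of $h$ on a bounded interval $I$. For a unit vector $\xi$ in channel space, put
\beq
\rho_\xi(I)=\sup\left\{|\xi^\dagger u'(0)|^2:\ u=P_Iu,\ \|u\|\le1\right\}. \label{rho}
\eeq
This is the squared norm of a linear functional, so it is additive over orthogonal subspaces and defines a measure. A normalized bound state contributes $|\xi^\dagger u'(0)|^2$. The scattering states normalized to $\delta(k-k')$ have $u'(0)=\sqrt{2/\pi}\,k\psi_i(0)$, and contribute $(2/\pi)k^2|\xi^\dagger\psi_i(0)|^2dk$.

Write $\Gamma/{\rm tr}\,\Gamma$ as a convex combination of projectors $\xi\xi^\dagger$, and let $\rho$ be the same combination of the $\rho_\xi$. Bound states and incoming waves in the heavier channels only add to $\rho$. Hence, with $x=\alpha/v_0$,
\beq
{2\over\pi}k^2S\,dk\le d\rho(k^2),\qquad
\avS\le\sqrt{\pi\over2}\,x^3\int_{E>0}e^{-x^2E/2}\,d\rho(E). \label{Srho}
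\eeq

We shall twice need a limiting argument. Suppose that $h_n\to h$ in the strong resolvent sense, with $r\|V_n\|$ uniformly bounded for $r\le1$. Then, for continuous $\varphi\ge0$ of compact support,
\beq
\int\varphi\,d\rho\le\liminf_n\int\varphi\,d\rho_n. \label{lsc}
\eeq
Indeed, $\int\varphi\,d\rho_\xi$ is the supremum of $|\xi^\dagger u'(0)|^2$ over $u=\varphi(h)^{1/2}f$ with $\|f\|=1$. For fixed $f$, the functions $u_n=\varphi(h_n)^{1/2}f$ converge to $u$ in $L^2$, and their second derivatives are bounded in $L^2(0,1)$. Thus $u_n'(0)\to u'(0)$, which gives (\ref{lsc}). By monotone convergence, (\ref{lsc}) extends to all lower semicontinuous $\varphi\ge0$.

\subsection{The Maximal Enhancement}

For an eigenfunction there is the familiar relation $|u'(0)|^2=\langle V'\rangle$ \cite{qr}, a version of which has been used to bound the electron density at an atomic nucleus \cite{hot}. With Hardy's inequality and the virial theorem it gives $|u'(0)|^2\le8$, whereas the hydrogen ground state $2re^{-r}$ gives 4. We shall show that 4 is the correct constant, even for the total weight of all states in a narrow window:
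\beq
\rho_\xi([0,K^2])\le4+13K+13K^2+3K^3\qquad(K>0). \label{window}
\eeq
The tool is a weighted virial identity of the kind introduced by Morawetz and Lavine \cite{ml}. The new ingredient is a weight which makes hydrogen extremal.

Let $F(r)$ be bounded and increasing, with $F(0)=1$. Assume that it is smooth for $r>0$, with derivatives bounded at infinity, and that $F'=O(|\ln r|)$, $F''=O(1/r)$ and $F'''=O(1/r^2)$ at the origin. Set $Au=Fu'+F'u/2$. For real $E$ and $u$ in the domain of $h$, integration by parts gives
\beqa
2\,{\rm Re}\,\langle-u'',Au\rangle=|u'(0)|^2+\int_0^\infty\left[2F'|u'|^2+{1\over2}F''(|u|^2)'\right]dr,\\
2\,{\rm Re}\,\langle(V-E)u,Au\rangle=-\int_0^\infty F\,u^\dagger V'u\,dr.
\eeqa
All other boundary terms vanish, since $u=O(r)$ at the origin and $u,u'\to0$ at infinity. Only $V'$ appears, so the mass splittings have dropped out.

Let $y=1/r-1$, the logarithmic derivative of $re^{-r}$. From $|u'-yu|^2\ge0$ we have $|u'|^2\ge y(|u|^2)'-y^2|u|^2$. Add the two identities, insert this inequality and $V'\le2/r^2$, and integrate by parts once more. Since $y'+y^2=1-2/r$, the result is
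\beq
|u'(0)|^2\le\int_0^\infty\Lambda[F]\,|u|^2dr+2\,\|(h-E)u\|\,\|Au\|, \label{virial}
\eeq
where
\beq
\Lambda[F]={1\over2}F'''+2\left({1\over r}-1\right)F''+2\left(1-{2\over r}\right)F'+{2F\over r^2}.
\eeq
We need a bounded increasing $F$ for which $\Lambda[F]$ exceeds 4 only slightly.

\subsubsection{The weight function}

On exponentials the linear operator $\Lambda$ acts as
\beq
\Lambda[e^{-sr}]=e^{-sr}\left[-{s(s+2)^2\over2}+{2s(s+2)\over r}+{2\over r^2}\right].
\eeq
Define
\beq
n(s)=4(s+2)\int_s^\infty{d\tau\over\tau^2(\tau+2)^2}=2+{2\over s}-(s+2)\ln\left(1+{2\over s}\right).
\eeq
Replacing $\tau+2$ by $s+2$ in the integral shows that
\beq
0<n(s)\le{4\over s(s+2)}. \label{nbound}
\eeq
Put $p=s(s+2)^2n/2$ and $q=(s+2)(n-2/s)$. Direct differentiation gives $q'=2n$ and $p'-q=2s(s+2)n$, and (\ref{nbound}) gives $q(\infty)=-2$. Therefore
\beq
n(s)\,\Lambda[e^{-sr}]={\partial\over\partial s}\left[e^{-sr}\left({p(s)\over r}+{q(s)\over r^2}\right)\right]. \label{total}
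\eeq

For $\epsilon>0$ we now choose
\beq
F(r)=1+{2\over\epsilon}\left(1-e^{-\epsilon r}\right)+\int_\epsilon^\infty n(s)\left(1-e^{-sr}\right)ds. \label{F}
\eeq
By (\ref{nbound}), this function has all the properties assumed above. Its value at infinity is
\beq
F_\infty={2\over\epsilon}-{q(\epsilon)\over2}\le1+{2\over\epsilon}+2\ln\left(1+{2\over\epsilon}\right)\le3+{3\over\epsilon}, \label{Finf}
\eeq
where we used (\ref{nbound}) in (\ref{F}), and then $\ln(1+z)\le1+z/4$. Eq.~(\ref{total}) allows the integral over $s$ in $\Lambda[F]$ to be done exactly:
\beqa
\Lambda[F]&=&{2F_\infty\over r^2}-{2\over\epsilon}\Lambda[e^{-\epsilon r}]+e^{-\epsilon r}\left({p(\epsilon)\over r}+{q(\epsilon)\over r^2}\right)\nonumber\\
&=&(2+\epsilon)^2e^{-\epsilon r}+2F_\infty{1-(1+\epsilon r)e^{-\epsilon r}\over r^2}\nonumber\\
&&-{\epsilon\over2r}\left[4-\epsilon(\epsilon+2)n(\epsilon)\right]e^{-\epsilon r}.
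\eeqa
The last term is non-positive by (\ref{nbound}). Since $1-(1+z)e^{-z}\le z^2/2$, we obtain
\beq
\Lambda[F]\le(2+\epsilon)^2+\epsilon^2F_\infty. \label{Lbound}
\eeq

For an eigenfunction the last term in (\ref{virial}) can be made to vanish, and $\epsilon\to0$ gives $|u'(0)|^2\le4$. In physical units, every $s$-wave bound state of (\ref{H}) thus obeys
\beq
|\psi(0)|^2\le{(M\alpha)^3\over8\pi}.
\eeq

\subsubsection{The continuum}

For a window of finite width we also need
\beq
\|Au\|\le F_\infty\|u'\|. \label{Abound}
\eeq
Let $A_s$ be the operator $A$ built from the weight $1-z$, with $z=e^{-sr}$. Expanding the squares, one finds
\beq
|u'|^2-|A_su|^2=(2z-z^2)\left|u'-{s\over2}u\right|^2+{s\over2}\left(z|u|^2\right)'.
\eeq
Integration gives $\|A_su\|\le\|u'\|$, and (\ref{Abound}) follows from (\ref{F}) by the triangle inequality.

Now let $u$ be normalized, with spectrum in $[0,K^2]$. For $E=K^2/2$ we have $\|(h-E)u\|\le K^2/2$. The hydrogen variational inequality $\int|u|^2dr/r\le\|u\|\,\|u'\|$ and $V\ge-2/r$ give $\|u'\|^2\le K^2+2\|u'\|$, so that $\|u'\|\le2+K$. Insert these estimates, together with (\ref{Finf}), (\ref{Lbound}) and (\ref{Abound}), into (\ref{virial}), and take $\epsilon=K$. Then
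\beq
|u'(0)|^2\le(2+K)^2+3K(1+K)(3+K),
\eeq
which is (\ref{window}).

The integral in (\ref{Srho}) equals the average of $\rho((0,K^2))$ with the weight $x^2Ke^{-x^2K^2/2}dK$. With this weight,
\beq
\langle1\rangle=1,\quad\langle K\rangle={\sqrt{\pi/2}\over x},\quad\langle K^2\rangle={2\over x^2},\quad\langle K^3\rangle={3\sqrt{\pi/2}\over x^3}. \label{moments}
\eeq
It follows that
\beq
\avS\le\sqrt{8\pi}\left[x^3+{13\over4}\sqrt{\pi\over2}\,x^2+{13\over2}\,x+{9\over4}\sqrt{\pi\over2}\right].
\eeq
Each coefficient in the bracket is at most the corresponding one in $(x+3/2)^3$. This proves the upper limit in (\ref{main}).

\subsection{Coulomb Resonances}

To see that the limit is optimal, consider a neutral particle with slightly heavier charged partners, as in \cite{pr,ap,mm}. In the two channels $\chi^0\chi^0$ and $\chi^+\chi^-$, take
\beq
V=\left(\begin{array}{cc}0&-\eta Y\\-\eta Y&1+E_*-2/r\end{array}\right),\qquad
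\Gamma\propto\left(\begin{array}{cc}0&0\\0&1\end{array}\right),
\eeq
with $Y=e^{-mr}/r$, $m>0$ and $E_*>0$. At $\eta=0$ the measure $\rho$ has weight 4 at the $1S$ level $E_*$. This is the only level of the second channel in the closure of $J=(E_*/2,E_*+1/2)$.

Since $Y$ decays exponentially, the symmetrized Lippmann--Schwinger kernel is compact and continues meromorphically across $J$. The spectrum in $J$ therefore consists of the scattering states of the first channel and, possibly, discrete embedded eigenvalues. We show that there are no such eigenvalues for small $\eta>0$.

A normalized eigenfunction $(u_1,u_2)$ with energy $k^2\in J$ must have
\beq
u_1(r)=-{\eta\over k}\int_r^\infty\sin k(s-r)\,Y(s)u_2(s)\,ds.
\eeq
The condition $u_1(0)=0$ then requires $\int_0^\infty\sin(kr)Yu_2\,dr=0$. Suppose that such states exist for a sequence $\eta\to0$. Their kinetic energy is bounded, so Hardy's inequality shows that $\|u_1\|$ and $\|\eta Yu_1\|$ are $O(\eta)$. The equation for $u_2$ then forces $k^2\to E_*$ and, up to a phase, $u_2\to2re^{-r}$ in $L^2$. The integral thus tends to $2\sqrt{E_*}/[E_*+(1+m)^2]\ne0$, which is a contradiction.

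For small $\eta>0$ the first relation in (\ref{Srho}) is therefore an equality on $J$, and (\ref{lsc}) gives
\beq
\liminf_{\eta\to0}\avS\ge\sqrt{8\pi}\,x^3e^{-x^2E_*/2}.
\eeq
The model satisfies (\ref{force}) with $\alpha(1+\eta/2)$ in place of $\alpha$. This is compensated by starting from an arbitrarily slightly smaller $\alpha$. Letting $E_*\to0$ proves the lower limit in (\ref{main}).

\subsection{Fine-Tuning}

In this example the mass splitting must match the binding energy to a relative accuracy of order $(v_0/\alpha)^2$. We now show that comparable tuning is needed in every model. The method is a form of spectral averaging, known from the theory of random operators \cite{sw}, applied to the eigenvalue problem for the coupling constant \cite{weinberg}.

Let $\bar\alpha=\sup_r r\|U(r)\|$ and $\bar x=\bar\alpha/v_0$. If all $C_\phi\ge0$, one may take $\alpha=\bar\alpha$. Write $\avS_{\lambda,v_0}$ for the average (\ref{maxwell}) when $U$ is replaced by $\lambda U$, with all masses and $\Gamma/{\rm tr}\,\Gamma$ fixed. The two results are
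\beq
\int_0^\infty{\avS_{\lambda,\sqrt\lambda v_0}\over\sqrt\lambda\,(1+\lambda^2)}\,d\lambda\le c\sqrt{2\pi}\,\bar x+\pi,\qquad c=4\sqrt{\ln2}, \label{sum1}
\eeq
and
\beq
\int_0^1\avS_{\lambda,v_0}\,d\lambda\le3c\sqrt{2\pi}\,\bar x+5\pi<26\,\bar x+16. \label{sum2}
\eeq

The scan in (\ref{sum1}) is equivalent to replacing $M$ by $\lambda M$ at fixed $U$, $M\Delta$ and collision energy. A Coulomb potential has $S\ge2\pi\lambda\bar\alpha/v$, which makes the left-hand side at least $\pi\sqrt{2\pi}\,\bar x$. For $\bar x\to\infty$, no model can therefore exceed the Coulomb average by more than the factor $c/\pi<1.061$.

From (\ref{sum2}) and Markov's inequality, the fraction $f_*$ of couplings $0<\lambda<1$ for which $\avS_{\lambda,v_0}>S_*$ obeys
\beq
f_*<{26\,\bar\alpha/v_0+16\over S_*}. \label{tuning}
\eeq
An enhancement of order $\bar x^2$ is thus confined to a fraction $O(1/\bar x)$ of the range, and one of order $\bar x^3$ to a fraction $O(1/\bar x^2)$.

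For the proof, use $\bar\alpha$ to set the units, so that $\|U\|\le2/r$. Put $h_0=-d^2/dr^2+\Delta$, and first impose $u(R)=0$ at a large radius $R$. The eigenvalues $E_j(\lambda)$ and orthonormal eigenfunctions $u_j(\lambda)$ of $h_0+\lambda U$ can be chosen analytic in $\lambda$ \cite{kato}. By the Feynman--Hellmann theorem,
\beq
{d\over d\lambda}\,{E_j\over\lambda}=-{\langle u_j,h_0u_j\rangle\over\lambda^2}<0.
\eeq
We may thus use $t=E_j/\lambda$ as the variable on each branch. For any function $G\ge0$ this gives
\beq
\int_0^\infty{d\lambda\over\lambda^2}\int_{E>0}G(\lambda,E/\lambda)\,d\rho_{\xi,\lambda}(E)=\int_0^\infty dt\sum_jG(\lambda_j,t)\,|\xi^\dagger w_j'(0)|^2. \label{change}
\eeq
Here $\lambda_j(t)$ solves $E_j=\lambda t$, the sum runs over the branches where a positive solution exists, and $w_j=u_j/\langle u_j,h_0u_j\rangle^{1/2}$. These functions satisfy
\beq
h_0w_j=\lambda_j(t-U)w_j,\qquad\langle w_i,h_0w_j\rangle=\delta_{ij}.
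\eeq
Orthogonality for $\lambda_i\ne\lambda_j$ follows from the first equation. For $\lambda_i=\lambda_j$ it holds because analytic branches diagonalize $U$ within a degenerate level.

Take finite sums $u=\sum a_jw_j$ and $w=\sum\lambda_ja_jw_j$. Then $h_0u=(t-U)w$, and $\Delta\ge0$ implies
\beq
\|u'\|^2\le\sum|a_j|^2,\qquad\|w'\|^2\le\sum\lambda_j^2|a_j|^2.
\eeq
For $b>0$, let $\kappa=(\Delta+b^2)^{1/2}$ and $X(r)=\sinh\kappa(R-r)/\sinh\kappa R$. This diagonal matrix has norm at most $e^{-br}$. Two integrations by parts give $u'(0)=\int_0^RX(h_0+b^2)u\,dr$, so that
\beq
|u'(0)|\le\int_0^Re^{-br}\left[b^2|u|+\left(t+{2\over r}\right)|w|\right]dr.
\eeq
For any $\varphi\ge0$, the condition $u(0)=0$ and the Schwarz inequality give $\int\varphi|u|\,dr\le\|\Phi\|\,\|u'\|$, where $\Phi(r)=\int_r^\infty\varphi$. The exponential integral obeys $\int_0^\infty{\rm E}_1(z)^2dz=2\ln2$. Hence
\beq
|u'(0)|\le{1\over\sqrt{2b}}\left[b\,\|u'\|+\left(c+{t\over b}\right)\|w'\|\right].
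\eeq
Given $\ell>0$, choose $b=c\ell+\sqrt{\ell t}$. Then $c+t/b\le b/\ell$, and therefore $|u'(0)|^2\le b\sum|a_j|^2(1+\lambda_j^2/\ell^2)$. The choice $a_j^*=\xi^\dagger w_j'(0)/(1+\lambda_j^2/\ell^2)$, with an increasing number of terms, yields
\beq
\sum_j{|\xi^\dagger w_j'(0)|^2\over1+\lambda_j^2/\ell^2}\le c\ell+\sqrt{\ell t}. \label{sturm}
\eeq
This bound is independent of $R$. The two estimates below thus survive the limit $R\to\infty$, by (\ref{lsc}) and Fatou's lemma.

First take $G=e^{-\bar x^2t/2}/(1+\lambda^2)$ and $\ell=1$. The right-hand side of (\ref{change}) is then at most $2c/\bar x^2+\sqrt{2\pi}/\bar x^3$. Multiplying by $\sqrt{\pi/2}\,\bar x^3$ and using (\ref{Srho}) with $x=\bar x/\sqrt\lambda$, we get (\ref{sum1}).

Next take $\ell=\min(1,K^2/t)$, with $G=\lambda^2$ for $\lambda<\ell$ and $G=0$ otherwise. Since $G\le2\ell^2/(1+\lambda^2/\ell^2)$, we find
\beq
\int_0^1\rho_\lambda((0,K^2))\,d\lambda\le\int_0^\infty2\ell^2\left(c\ell+\sqrt{\ell t}\right)dt=3cK^2+{10\over3}K^3.
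\eeq
Together with (\ref{Srho}) and (\ref{moments}), this gives (\ref{sum2}).

\subsection{Boost Factors in the Halo}

We now return to the Milky Way, with $v_0=220$ km/s. An enhancement $\avS=200$ requires $\alpha\simeq0.029$ for a Coulomb potential. By (\ref{main}), it is impossible in every model if $\alpha<1.4\cdot10^{-3}$, and possible in some model if $\alpha>2.6\cdot10^{-3}$.

For a force of electromagnetic strength, $\alpha=1/137$, the largest $\avS$ lies between $4.9\cdot10^3$ and $7.6\cdot10^3$. With one neutral and two charged states, (\ref{boost}) then gives $B_{\sigma v}<7\cdot10^4$. For comparison, the unitarity limit $4\pi/(M^2v)$ quoted in \cite{bergstrom} allows $B_{\sigma v}\simeq1.5\cdot10^7$, for $M=600$ GeV and a freeze-out rate of $3\cdot10^{-26}$ cm$^3$s$^{-1}$. As an example of (\ref{tuning}), a model with $\bar\alpha=0.03$ can have $\avS>10^5$ on at most 1.1\% of the range of couplings.

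As stressed in \cite{bergstrom}, the density and velocity factors do not separate in a halo with substructure. Our bound does not need them to. Let $f({\bf r},{\bf v})$ be any phase-space number density, with local relative velocities below $v_{\rm max}$. The density of pairs with a given relative velocity is at most $\int f^2d^3v$, by the Schwarz inequality. Also, the right-hand side of (\ref{window}) is at most $4(1+1.1K)^3$. The total boost in a given volume, relative to a smooth number density $n_0({\bf r})$, therefore obeys
\beq
B_{\rm tot}\le8\pi^2\left({g\over g_0}\right)^2(\alpha+1.1\,v_{\rm max})^3\,{\int f^2\,d^3r\,d^3v\over\int n_0^2\,d^3r}.
\eeq

We have worked to first order in $\Gamma$, as is usual in the definition of $S$. Resumming an absorptive potential $-iW$, with $W\ge0$, can only lower the rate. To see this, put $T=W^{1/2}(h-E-i0)^{-1}W^{1/2}$. The exact and unperturbed waves are related by $(1-iT)W^{1/2}\psi=W^{1/2}\psi_0$, and ${\rm Im}\,T\ge0$ implies $\|W^{1/2}\psi\|\le\|W^{1/2}\psi_0\|$. In the resummed rate, the lower limit in (\ref{main}) is approached only if the annihilation width of the resonance is small compared to its elastic width.

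The results do not cover elementary $s$-channel resonances, strong contact forces, non-central potentials or radiative capture. The constant $3/2$ in (\ref{main}) is not claimed to be optimal. Constraints from the relic density and the microwave background have not been imposed, and can only reduce the allowed boost. Higher partial waves, where quasi-bound states occur already for a single channel \cite{beneke}, would need a different weight function, and it remains open which potential is extremal there.

\end{document}
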